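# An Optimal Curriculum for Robustness to Precession in Gravitational-Wave Searches for Intermediate-Mass Black Hole Binaries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Neural networks can separate the signals of intermediate-mass black hole binaries from detector glitches, but their response to precession depends on how they are trained. A two-phase curriculum was previously found to reduce this problem without removing it. In this work a curriculum with a proven worst-case guarantee is introduced. After each phase the signals are reweighted in proportion to their cross-entropy loss, and the networks from all phases are combined by a geometric mean of losses. For any architecture and glitch population, the loss after $K$ phases on every mixture of $J$ spin populations is at most $J^{1/K}$ times the mean loss of the phases. Up to training error, the classifier therefore approaches the best worst-case loss of any method at the rate $(\ln J)/K$, compared with $\sqrt{(\ln J)/K}$ for existing general-purpose routines. No curriculum that combines the outputs of $K$ networks can guarantee a factor below $(J/e)^{1/K}$, and curricula fixed in advance can require exponentially more phases. Covering all spin distributions takes a number of phases logarithmic in the signal-to-noise ratio. The results are analytical, and no networks were trained.

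## I. Introduction

The events GW190521 [1] and GW231123 [2] showed that mergers can produce black holes of intermediate mass. Signals of this kind complete only a few cycles in the sensitive band of current detectors, which makes them difficult to tell apart from blip glitches [3]. Misaligned spins add modulations through precession of the orbital plane [4]. With so few observations, the distribution of these spins is poorly known.

Methods for separating signals from glitches include optimised $\chi^2$ tests [5] and, more recently, the networks SiGMa-Net II [6] and GSpyNetTree-O4 [7]. Networks have also been tested on precessing injections [8]. Such methods are assessed on chosen injection sets, and the choice of training distribution is known to bias what a network learns [9, 10].

Meijer, van der Sluys and Caudill [11] studied this dependence for precession. Their best classifier followed a curriculum [12] of aligned-spin and then precessing examples, and reached an accuracy of about $95\%$. They concluded that their architecture was not fully robust to precession. As a possible remedy they proposed curricula with more phases, ordered by the effective precession parameter $\chi_{\rm p}$.

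In this work it is determined how much robustness a curriculum can guarantee. Robustness is measured by the loss on the least favourable spin population. A curriculum without a tunable step size is shown to approach the smallest possible value of this loss, and its guarantee is matched by a lower bound. A variant does the same for the accuracy. The improvement over Ref. [11] is a theorem about training routines, and no measured accuracy is claimed.

Sec. II reviews the classification problem and earlier work on robust training. Sec. III defines the combined classifier, and Sec. IV describes the populations, the curriculum and the measures of performance. The results and their proofs are given in Sec. V, followed by conclusions in Sec. VI.

## II. Precession and Robust Training

Ref. [11] injected signals with total masses of $150$–$600\,M_\odot$ and simulated blip glitches into Gaussian noise. Three WaveNet classifiers were trained: $\mathcal A$ on aligned spins, $\mathcal P$ on precessing spins, and $\mathcal C$ on both in succession. Each missed more precessing than aligned test signals. For $\mathcal C$ the false negative rates were $7.46\%$ and $6.68\%$.

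An average of this kind places little constraint on other populations. Suppose that spin directions are isotropic and magnitudes are uniform on $[0,a]$. The fraction of primaries with in-plane spin above $c$ is

$$
\frac1a\int_c^a\sqrt{1-\frac{c^2}{\chi^2}}\,d\chi=\frac{\sqrt{a^2-c^2}-c\arccos(c/a)}{a}. \tag{1}
$$

For $a=0.99$ and $c=0.85$ this is $5.05\%$. The overall false negative rate alone therefore cannot exclude that all of these signals are missed.

Training for the worst of $J$ populations is studied in machine learning as distributionally robust optimisation [13]. The closest result that allows arbitrary networks is due to Chen et al. [14], who reweight the populations with the Hedge algorithm [15]. For losses in $[0,1]$, exact training and optimal worst-case loss $\tau$, they obtain after $K$ rounds the bounds

$$
\tau+\sqrt{\frac{2\ln J}{K}}\qquad\text{and}\qquad(1+\eta)\tau+\frac{2\ln J}{\eta K}, \tag{2}
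$$

where $\eta$ is a step size. The same inverse-square dependence of $K$ on the tolerance occurs in boosting for subpopulations [16] and in multi-distribution learning [17]. When a perfect classifier exists, Haghtalab, Montasser and Qiao [18] found that $K$ rounds of sampling cost a factor $J^{\Theta(1/K)}$ in sample size. Detector noise rules out a perfect classifier here.

Multiplying weights by the error itself is an older idea. It appears in Lawson's approximation algorithm [19], and related updates appear in Cover's portfolio algorithm [20]. Rates of order $1/K$ have been proved for such updates in particular convex problems [21, 22], and the telescoping argument used below is related to that of Ref. [22]. The present work obtains such a rate for arbitrary classifiers and convex families of populations, and shows that the resulting factor is sharp.

## III. The Ensemble

A classifier is a measurable function $f$ from whitened strains $x\in\mathbb R^N$ to $(0,1)$, where large values indicate a signal. Its architecture is unrestricted. Given the networks $f_1,\dots,f_K$ saved at the ends of $K$ phases, the ensemble $F$ is defined by

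$$
-\ln F(x)=\prod_{k=1}^K\big[-\ln f_k(x)\big]^{1/K}. \tag{3}
$$

The outputs are thus averaged on the scale $\ln(-\ln f)$. Evaluating $F$ generally takes $K$ forward passes. If the networks differ only in a final linear layer with activation $u\mapsto\exp(-e^u)$, then $F$ is the single network obtained by averaging that layer.

## IV. Methodology

The objective is one classifier that performs well on a whole family of populations. The families are defined first, followed by the curriculum and the benchmark against which it is judged.

### A. Data

A signal strain is $x=h(\theta)+n$, where $\theta$ collects the binary parameters and $n$ is standard Gaussian noise. Any waveform model may be used. A population $P$ is a distribution of $\theta$. The same symbol denotes the resulting distribution of $x$, whose density is $\pi_P$. Glitch strains follow a distribution $G$ of arbitrary transients added to the same noise, with density $\pi_G$.

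Let $\mathcal Q$ be a convex family of populations with a reference member $Q_1$. Every member is assumed to have a density of at most $C$ with respect to $Q_1$, and is identified with that density. Two examples are used.

The *binned family* consists of all mixtures of populations $P_1,\dots,P_J$, called bins, with the bin label included in $\theta$. Taking $Q_1$ to be the uniform mixture gives $C=J$. The aligned population of Ref. [11], together with ten $\chi_{\rm p}$ bins of its precessing population, gives $J=11$.

The *capped family* consists of all populations with density at most $C>1$ that preserve the distribution of a chosen discrete variable $\sigma(\theta)$. This variable may be a bin in total mass or in signal-to-noise ratio (SNR). For constant $\sigma$, the family contains every subpopulation of relative size at least $1/C$, however it is selected. With $C=20$ it includes the strongly precessing binaries of Eq. (1).

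### B. Training

The cross-entropy loss on a balanced dataset is

$$
L(f;P)=\tfrac12\big[S(f;P)+\Gamma(f)\big], \tag{4}
$$

where $S(f;P)=\mathbb E_P[-\ln f]$ and $\Gamma(f)=\mathbb E_G[-\ln(1-f)]$. These are expectations over fresh examples, as estimated by a validation set.

In phase $k$, a network $f_k$ is trained on signals from $Q_k\in\mathcal Q$ and glitches from $G$. Any optimiser may be used, and training may continue from $f_{k-1}$. The only requirement is that $L(f_k;Q_k)$ is finite. Write $q_k$ for the density of $Q_k$, so that $q_1=1$, and set

$$
m_k(\theta)=\mathbb E_n\big[-\ln f_k(h(\theta)+n)\big],\qquad Z_k=\int m_kq_k\,dQ_1=S(f_k;Q_k).
$$

The next population is the maximum-likelihood fit to the current examples, weighted by their loss:

$$
q_{k+1}\in\operatorname*{arg\,max}_{q\in\mathcal Q}\int m_k\,q_k\ln q\;dQ_1. \tag{5}
$$

For a general family a maximiser is assumed to exist. In both examples it is explicit, as Lemma 1 will show. For the binned family, with bin weights $w_{kj}$ and bin losses $m_{kj}=S(f_k;P_j)$, it is

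$$
w_{k+1,j}=w_{kj}\,m_{kj}/Z_k. \tag{6}
$$

For the capped family it is

$$
q_{k+1}=\min\{C,\;c_\sigma m_kq_k\}, \tag{7}
$$

where $c_\sigma$ is chosen so that $\mathbb E_{Q_1}[q_{k+1}\mid\sigma]=1$. Such a constant exists because this expectation grows continuously from $0$ to $C$ with $c_\sigma$.

### C. Evaluation

The worst-case loss and its benchmark are

$$
W(f)=\sup_{P\in\mathcal Q}L(f;P),\qquad L_*=\sup_{P\in\mathcal Q}\,\inf_fL(f;P). \tag{8}
$$

The benchmark is the loss on the hardest population when that population is known in advance. Every classifier satisfies $W(f)\ge L_*$, including those based on matched filtering or $\chi^2$ tests. Full robustness is taken here to mean $W(f)=L_*$.

The training error of phase $k$ is $\varepsilon_k=L(f_k;Q_k)-\inf_fL(f;Q_k)$. A bar denotes the mean over the phases, so that the mean phase loss obeys

$$
\bar L=\frac1K\sum_kL(f_k;Q_k)\le L_*+\bar\varepsilon. \tag{9}
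$$

The error rate of a decision rule is the mean of its false negative and false positive rates, which equals one minus its accuracy. Its benchmark $E_*$ is defined as in Eq. (8).

## V. Results

The first subsection proves the guarantees, and the second compares them with existing routines. The third constructs examples showing that the main bound is sharp. The last passes from finitely many bins to all spin distributions.

### A. Worst-case performance

The update enters through one inequality, which is the standard optimality condition for a maximum-likelihood fit over a convex set [23].

**Lemma 1.** *The update (5) gives $q_{k+1}>0$ almost everywhere, and for every $p\in\mathcal Q$,*

$$
\int p\,\frac{m_kq_k}{q_{k+1}}\,dQ_1\le Z_k. \tag{10}
$$

*Eqs. (6) and (7) solve (5) for their respective families.*

*Proof.* By induction $m_kq_k>0$ almost everywhere. The objective in (5) vanishes at $q=1$ and is at most $Z_k\ln C$. It is therefore finite at the maximiser, which forces $q_{k+1}>0$. For $0<t\le1/2$, comparison with the member $(1-t)q_{k+1}+tp$ gives

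$$
\int m_kq_k\,\frac1t\ln\!\Big[1+t\Big(\frac{p}{q_{k+1}}-1\Big)\Big]dQ_1\le0 .
$$

The factor multiplying $m_kq_k$ is at least $-2\ln2$, and increases to $p/q_{k+1}-1$ as $t\downarrow0$. Monotone convergence gives (10).

Conversely, a positive member satisfying (10) is a maximiser, because $\ln y\le y-1$. Substituting (6) gives equality in (10). For (7), put $y=m_kq_k$ and write $(\cdot)_+$ for the positive part. Then

$$
\frac{y}{q_{k+1}}=\frac1{c_\sigma}+\frac{(y-C/c_\sigma)_+}{C}.
$$

Since $p\le C$ and $\mathbb E[p\mid\sigma]=1$,

$$
\mathbb E\Big[\frac{py}{q_{k+1}}\,\Big|\,\sigma\Big]\le\frac1{c_\sigma}+\mathbb E\big[(y-C/c_\sigma)_+\mid\sigma\big]=\mathbb E[y\mid\sigma].
$$

The last step uses the normalisation $\mathbb E[\min\{y,C/c_\sigma\}\mid\sigma]=1/c_\sigma$. Averaging over $\sigma$ gives (10). ∎

**Theorem 1.** *Whichever networks the $K$ phases produce, the ensemble (3) satisfies*

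$$
W(F)\le C^{1/K}\,\bar L\le C^{1/K}\,(L_*+\bar\varepsilon). \tag{11}
$$

*Proof.* Let $P\in\mathcal Q$ have density $p$. Hölder's inequality for the average over the noise gives

$$
S(F;P)\le\int p\prod_km_k^{1/K}\,dQ_1 .
$$

Because $q_1=1$ and $q_{K+1}\le C$,

$$
\prod_km_k=q_{K+1}\prod_k\frac{m_kq_k}{q_{k+1}}\le C\prod_k\frac{m_kq_k}{q_{k+1}} .
$$

A second application of Hölder's inequality, followed by (10) and the inequality of arithmetic and geometric means, yields

$$
S(F;P)\le C^{1/K}\prod_k\Big(\int p\,\frac{m_kq_k}{q_{k+1}}\,dQ_1\Big)^{1/K}\le C^{1/K}\prod_kZ_k^{1/K}\le C^{1/K}\bar Z. \tag{12}
$$

For the glitches, write $u=\ln(-\ln f)$. The loss on a glitch is $\psi(u)=-\ln(1-e^{-e^u})$. Its derivative is $-y/(e^y-1)$ with $y=e^u$. This increases with $u$, so $\psi$ is convex. The ensemble averages $u$, and Jensen's inequality gives

$$
\Gamma(F)\le\frac1K\sum_k\Gamma(f_k). \tag{13}
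$$

Adding (12) and (13) and using $C\ge1$ proves the first inequality in (11). The second is Eq. (9). ∎

The factor is independent of the SNR, the waveform model, the glitch population and the size of the network. Table I lists some values. With eleven spin bins and twenty phases, no mixture of the bins has a loss more than $13\%$ above the mean phase loss.

| $C$ | $K=1$ | $K=2$ | $K=5$ | $K=10$ | $K=20$ | $K=50$ |
|---|---|---|---|---|---|---|
| $11$ | $11$ | $3.32$ | $1.62$ | $1.27$ | $1.13$ | $1.05$ |
| $20$ | $20$ | $4.47$ | $1.82$ | $1.35$ | $1.16$ | $1.06$ |
| $1000$ | $1000$ | $31.6$ | $3.98$ | $2.00$ | $1.41$ | $1.15$ |

*Table I. The factor $C^{1/K}$ of Theorem 1, rounded.*

In practice the bin losses are estimated from samples. The guarantee survives if one fictitious example of maximal loss is added to each sample, as in Laplace's rule of succession.

**Proposition 1.** *Consider the binned family, with outputs $f_k\ge e^{-\Lambda}$. After each phase, draw $M$ fresh signals from each bin, with losses $\ell_i=-\ln f_k(x_i)$. In Eq. (6) use*

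$$
\tilde m_{kj}=\frac{\Lambda+\ell_1+\dots+\ell_M}{M+1},\qquad\tilde Z_k=\sum_jw_{kj}\tilde m_{kj}.
$$

*Then, for $0<\alpha<1/2$, with probability at least $1-2\alpha$,*

$$
W(F)\le\Big(\frac J\alpha\Big)^{2/K}\Big(\bar L+\frac{\Lambda}{2(M+1)}\Big). \tag{14}
$$

*Proof.* Condition on everything up to and including the training of $f_k$. Let $\ell_{M+1}$ be the loss on one further independent signal from bin $j$. Since $0<\ell_{M+1}\le\Lambda$, symmetry gives

$$
\mathbb E\frac{m_{kj}}{\tilde m_{kj}}=\mathbb E\frac{\ell_{M+1}}{\tilde m_{kj}}\le(M+1)\,\mathbb E\frac{\ell_{M+1}}{\ell_1+\dots+\ell_{M+1}}=1 .
$$

Also $\mathbb E\tilde Z_k\le Z_k+\Lambda/(M+1)$. By successive conditioning, both

$$
\frac1J\sum_j\prod_k\frac{m_{kj}}{\tilde m_{kj}}\qquad\text{and}\qquad\prod_k\frac{\tilde Z_k}{Z_k+\Lambda/(M+1)}
$$

have expectation at most one. By Markov's inequality, both are at most $1/\alpha$ with probability at least $1-2\alpha$.

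The inequality $w_{K+1,j}\le1$ states that $\prod_k\tilde m_{kj}\le J\prod_k\tilde Z_k$. On the above event, every bin therefore satisfies

$$
\prod_km_{kj}\le\Big(\frac J\alpha\Big)^2\prod_k\Big(Z_k+\frac\Lambda{M+1}\Big).
$$

Hölder's inequality gives $S(F;P_j)\le\prod_km_{kj}^{1/K}$. Bounding the geometric mean by the arithmetic mean and adding (13) proves (14). ∎

A variant for the binned family targets the accuracy directly. Threshold each network, and let $e_{kj}$ be its false negative rate on bin $j$. Fix a target error rate $E_0>0$ and a tolerance $r\in(0,1)$ such that $rK$ is an integer. Starting from uniform weights, update by

$$
w_{k+1,j}=w_{kj}\,\frac{\lambda+e_{kj}}{\lambda+z_k},\qquad z_k=\sum_jw_{kj}e_{kj},\qquad\lambda=\frac{2E_0}{r}. \tag{15}
$$

If a fraction $v$ of the $K$ networks label a strain as a glitch, the final rule rejects it with probability $(v-r)_+/(1-r)$. The proof discards the worst phases for each bin, a device also used for majority votes in Refs. [18, 24].

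**Theorem 2.** *Suppose that $K\ge r^{-2}\ln J$, and that the mean error rate of the networks on their own populations $Q_k$ is at most $E_0$. On every mixture of the bins, the final rule has an error rate of at most*

$$
\frac{1+r}{1-r}\,E_0 .
$$

*Proof.* The acceptance probability is at most $(1-v)/(1-r)$. The false positive rate is therefore at most $\bar\phi/(1-r)$, where $\bar\phi$ is the mean false positive rate of the networks. By assumption $\bar z+\bar\phi\le2E_0$.

Fix a bin $j$ and put $s_k=e_{kj}/\lambda$. Let $T$ be the set of $(1-r)K$ phases with the smallest $s_k$. Denote the mean and maximum of $s_k$ over $T$ by $t$ and $y$. At least $(v-r)K$ glitch votes come from $T$, so the rejection probability is at most the fraction of $T$ that votes for a glitch. The false negative rate on bin $j$ is thus at most $\lambda t$.

From $w_{K+1,j}\le1$ and $\bar z/\lambda\le r$,

$$
\frac1K\sum_k\ln(1+s_k)\le\frac{\ln J}K+\frac{\bar z}\lambda\le A,\qquad A:=r^2+\frac{\bar z}\lambda<2r .
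$$

Since $\ln(1+s)\ge2s/(2+s)$ for $s\ge0$, each term in $T$ is at least $2s_k/(2+y)$. Each other term is at least $2y/(2+y)$. Hence

$$
(2+y)A\ge2(1-r)t+2ry\ge2(1-r)t+Ay ,
$$

which gives $t\le A/(1-r)$. The false negative rate is then at most $(2rE_0+\bar z)/(1-r)$. Averaging this with the false positive rate proves the bound for each bin, and hence for every mixture. ∎

The target $E_0$ can be any upper bound on $E_*$ plus the mean excess error rate left by training. The worst-case accuracy therefore approaches the best possible value, up to that excess.

### B. Comparison to existing routines

To reach a relative excess $\eta$ with losses bounded by $\Lambda$, the bounds (2) require of order $\Lambda\ln J/(\eta^2L_*)$ phases. Theorem 1 requires $\ln J/\ln(1+\eta)$ phases and no bound on the losses. For the error rate, Eq. (2) requires of order $\ln J/(\eta^2E_*)$ phases, and Theorem 2 removes the factor $1/E_*$. These statements compare guarantees, and do not predict the behaviour on a particular dataset.

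The regimes of Ref. [11] can be compared in the limit of perfect training. Pointwise minimisation shows that $L(\,\cdot\,;Q)$ has the almost everywhere unique minimiser

$$
f_Q=\frac{\pi_Q}{\pi_Q+\pi_G}. \tag{16}
$$

In this limit $\mathcal A$ equals $f_Q$ for the aligned population, while $\mathcal P$ and $\mathcal C$ both equal $f_Q$ for the precessing one.

**Proposition 2.** *Let $Q$ be a mixture of the bins. If some bin of positive weight has $L(f_Q;P_j)<W(f_Q)$, then $W(f_Q)>L_*$.*

*Proof.* The minimal loss is continuous in the mixture weights, so it attains $L_*$ at some mixture $Q_*$. Suppose that $W(f_Q)=L_*$. Then $f_Q$ minimises $L(\,\cdot\,;Q_*)$, and uniqueness in (16) gives $\pi_Q=\pi_{Q_*}$. It follows that $L(f_Q;Q)=L_*=W(f_Q)$. Every bin of positive weight must then attain $W(f_Q)$, which is a contradiction. ∎

A perfectly trained $\mathcal P$ or $\mathcal C$ is therefore not fully robust unless its loss is identical in all $\chi_{\rm p}$ bins. Outside that case, the present curriculum has a strictly smaller worst-case loss for large $K$ and small $\bar\varepsilon$.

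Adding phases in a preset order does not give a comparable guarantee. Call the bins *$\delta$-resolvable* if there are disjoint sets of strains $R_1,\dots,R_J$ with $P_j(R_j)\ge1-\delta$. Distinct waveforms have this property at sufficiently high SNR. The following construction idealises the signal-like glitches observed in Ref. [11].

**Theorem 3.** *Let the bins be $\delta$-resolvable, and let $Q_1,\dots,Q_K$ be any signal populations fixed in advance. For every glitch distribution $G_0$ and every $\omega\in(0,1)$, there is a bin $j$ with the following property. If $G=(1-\omega)G_0+\omega P_j$, then*

$$
P_j\big(f_{Q_k}>\tfrac12\text{ for some }k\big)\le\delta+\frac{K}{\omega J}. \tag{17}
$$

*Proof.* The regions are disjoint, so some $j$ has $\sum_kQ_k(R_j)\le K/J$. Wherever $f_{Q_k}>1/2$, one has $\pi_{Q_k}>\pi_G\ge\omega\pi_{P_j}$. The part of $R_j$ accepted by $f_{Q_k}$ therefore has $P_j$-probability at most $Q_k(R_j)/\omega$. Summing over $k$ and adding the probability of falling outside $R_j$ gives (17). ∎

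Any rule that rejects a strain when all its networks do so thus needs $K\ge(\tfrac12-\delta)\omega J$ preset phases to recover half of this bin. This includes using the last network, averaging, and voting. Yet the contamination raises $E_*$ by at most $\omega/2$, and Theorem 2 comes within a fixed factor of $E_*$ in $O(\ln J)$ phases. Letting the measured performance determine the curriculum can therefore reduce the number of phases exponentially.

### C. Extreme examples

Consider any routine that chooses each $Q_k$ among the mixtures of $J\ge2$ bins and returns a function $F$ of the outputs $f_1(x),\dots,f_K(x)$. Its choices may use full knowledge of the bins, the glitches and the networks trained so far. The routine is said to *guarantee a factor* $B$ if $W(F)\le B\bar L$ for all bins, all glitch distributions and all outcomes of training.

**Theorem 4.** *Every guaranteed factor satisfies*

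$$
B\ge\frac{K}{K+1}\,J^{1/K}\ge(J/e)^{1/K}. \tag{18}
$$

*If $J$ is the $K$-th power of an integer, then $B\ge J^{1/K}$, so that the factor in Theorem 1 is exactly optimal.*

*Proof.* Suppose that there are disjoint regions $R_0,\dots,R_J$ with $G(R_0)\ge1-\delta$ and $P_j(R_j)\ge1-\delta$. This can be arranged for any $\delta>0$ by taking $J$ distinct waveforms and a different glitch, all sufficiently loud. Fix $0<a\le1-\delta$, and choose $V_j\subset R_j$ with $P_j(V_j)=a$. Every mixture $Q$ satisfies

$$
\sum_jQ(V_j)\le a+\delta,\qquad Q(R_0)\le\delta. \tag{19}
$$

Fix integers $J=J_0\ge J_1\ge\dots\ge J_K=1$, and put $\beta_k=J_k/J_{k-1}$. Let $U_0$ contain all bins. Once $Q_k$ has been chosen, let $U_k$ contain the $J_k$ members of $U_{k-1}$ with the smallest $Q_k(V_j)$. The set $D_k=R_0\cup\bigcup_{j\in U_k}V_j$ then has

$$
Q_k(D_k)\le y_k:=\beta_k(a+\delta)+\delta .
$$

Let training return the classifier $f_k$ that equals $y_k/(1+y_k)$ on $D_k$ and $1/(1+\delta)$ elsewhere. Define

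$$
H(y)=\min_{0<s<1}\big[-y\ln s-\ln(1-s)\big]=(1+y)\ln(1+y)-y\ln y .
$$

Since $G(D_k)\ge1-\delta$, substitution into (4) gives

$$
2L(f_k;Q_k)\le H(y_k)+H(\delta). \tag{20}
$$

Let $j$ be the single member of $U_K$. Every $f_k$ is constant on $R_0\cup V_j$, so $F$ takes a single value $s$ there. Therefore

$$
2W(F)\ge-a\ln s-(1-\delta)\ln(1-s)\ge(1-\delta)H(a). \tag{21}
$$

Let $\delta\to0$ and then $a\to0$. As $H(\beta a)/H(a)\to\beta$, Eqs. (20) and (21) imply $B\ge K/\sum_k\beta_k$. For $J=b^K$, the choice $J_k=b^{K-k}$ gives $B\ge b$.

For general $J$, put $\beta=J^{-1/K}$ and draw the integers at random according to $J_k-1\sim\mathrm{Bin}(J_{k-1}-1,\beta)$. Then $J_{k-1}-1\sim\mathrm{Bin}(J-1,\beta^{k-1})$, and

$$
\mathbb E\frac1{J_{k-1}}=\frac{1-(1-\beta^{k-1})^J}{J\beta^{k-1}}\le\frac1{J\beta^{k-1}} .
$$

Since $\mathbb E[\beta_k\mid J_{k-1}]=\beta+(1-\beta)/J_{k-1}$, summing the geometric series gives

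$$
\mathbb E\sum_k\beta_k\le K\beta+\beta\,\frac{J-1}J\le(K+1)\beta .
$$

Some realisation satisfies this bound, and replacing its last integer by $1$ cannot increase the sum. This proves the first inequality in (18). The second follows from $1+1/K\le e^{1/K}$. ∎

The classifiers in this proof are chosen adversarially. The theorem limits what can be deduced from the phase losses, and leaves open faster convergence under further assumptions on the optimiser.

### D. Parameter sensitivity

Detector noise limits how quickly the loss can vary with the spins, which allows the restriction to finitely many bins to be removed. Write $\theta=(u,\xi)$. Here $u$ contains $d\le6$ spin parameters, rescaled to lie in a subset $U$ of the unit ball, and $\xi$ contains the other parameters, with a fixed distribution. Let $P_u$ be the population with spins $u$. Assume that

$$
\mathbb E_\xi\|h(u,\xi)-h(u',\xi)\|^2\le\kappa^2|u-u'|^2 . \tag{22}
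$$

A finite $\kappa$ exists for a continuously differentiable waveform model on a compact convex parameter range. It scales in proportion to the SNR.

**Theorem 5.** *Suppose that $f_k\ge e^{-\Lambda}$, and let $\gamma>0$. There are*

$$
J\le\Big(1+\frac\kappa\gamma\sqrt{\frac\Lambda2}\Big)^{d}
$$

*bins $P_{u_j}$ for which the curriculum (6) gives*

$$
L(F;P)\le\Big(\sqrt{J^{1/K}\bar L}+\gamma\Big)^2 \tag{23}
$$

*for every population $P$ in which $u$ is distributed independently of $\xi$.*

*Proof.* Put $s=\gamma\sqrt{8/\Lambda}/\kappa$, and take a maximal $s$-separated set of points $u_j\in U$. Comparing volumes gives $J\le(1+2/s)^d$, and every $u\in U$ lies within $s$ of some $u_j$.

Let $\varphi$ be the noise density and $\ell=-\ln F\le\Lambda$. Then $\sqrt{S(F;P_u)}$ is the $L^2$ norm, over $x$ and $\xi$, of $\sqrt{\ell(x)\varphi(x-h(u,\xi))}$. Gaussian integration gives

$$
\int\Big(\sqrt{\varphi(x-h)}-\sqrt{\varphi(x-h')}\Big)^2dx=2-2e^{-\|h-h'\|^2/8}\le\tfrac14\|h-h'\|^2 .
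$$

By the triangle inequality and (22), $\sqrt S$ changes by at most $\kappa s\sqrt\Lambda/2$ between $u$ and $u_j$. The glitch loss is unchanged, so $\sqrt L=\sqrt{(S+\Gamma)/2}$ changes by at most $\kappa s\sqrt{\Lambda/8}=\gamma$. Theorem 1 now gives (23) for each $P_u$. Averaging over $u$ completes the proof. ∎

Eq. (9) still applies, with $L_*$ taken over all these spin distributions. For fixed tolerances, $O(d\ln\mathrm{SNR})$ phases therefore suffice. The number of bins to be evaluated in each phase grows as $\mathrm{SNR}^d$.

The logarithm cannot be removed from a guarantee based on the phase losses. To see this, hold $\xi$ fixed and let $U$ be connected. Suppose that two spin configurations have waveforms a distance $D$ apart, where $D$ is proportional to the SNR. Suppose also that a region $R_0$ has $G(R_0)\ge1-\delta$ and $P_u(R_0)\le\delta/2$ for all $u$.

Choose $z$ so that a standard normal variable exceeds it with probability $\delta/4$. By continuity, there are $J$ waveforms whose projections on the line joining the first two are spaced by $2z$, for any $J\le D/(2z)$. Slabs of width $2z$ around these projections, with $R_0$ removed, provide the regions $R_j$ in the proof of Theorem 4. With $a=1-\delta$, Eq. (19) holds for every spin distribution.

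Whenever $b^K\le D/(2z)$ for an integer $b$, every phase can then have a loss of at most $\tfrac12[H(1/b+\delta)+H(\delta)]$, while the worst-case loss is at least $\tfrac12(1-\delta)H(1-\delta)$. For large $b$ and small $\delta$, the former is close to zero and the latter is close to $\ln2$, the loss of guessing. Excluding this outcome requires $K>\ln(D/2z)/\ln b$.

## VI. Conclusions

A curriculum was introduced that reweights signals by their loss and combines the resulting networks through Eq. (3). Its worst-case loss over a family of spin populations is at most $C^{1/K}$ times the mean loss of its phases. Up to training error, full robustness to precession can therefore be approached through the training routine and the averaging of its networks. For $J$ bins, the best factor that any such routine can guarantee lies between $(J/e)^{1/K}$ and $J^{1/K}$. Curricula in a preset order can need exponentially more phases, even with perfect training.

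The guarantees have three limitations. They do not assert that a given optimiser makes the training error small. They cover the waveform model and glitch distribution used in training. Finally, optimising the worst case can cost some accuracy on one particular population.

Future work could measure the phase losses of WaveNet on the datasets of Ref. [11], which would turn Eq. (14) into a numerical bound for all mixtures of its spin bins. Since the proofs of the upper bounds do not depend on the form of the waveform, eccentricity and higher-order modes can be included by adding bins.
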